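\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\om}{\omega^*}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\SG}{\mathfrak S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Moments of the shifted prime divisor function]{Asymptotic formulae for the moments of the shifted prime divisor function}
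\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om(n)$ be the number of primes $p$ with $p-1\mid n$. We prove unconditionally that, for every real $k>1$,
$$
\sum_{n\leq x}\om(n)^k\sim C_kx(\log x)^{2^k-k-1}
$$
with an explicit constant $C_k>0$. For integer $k$ this settles conjectures of Murty and Murty and of Fan and Pomerance, previously known only under the Elliott--Halberstam conjecture. The proof rests on a bilinear estimate, obtained by viewing a determinant equation as a random submatrix of a matrix of small norm.
\end{abstract}

\maketitle

\section{Introduction}

For the divisor function $\tau$ and any fixed real $k>0$, the sum $\sum_{n\leq x}\tau(n)^k$ is asymptotic to a constant multiple of $x(\log x)^{2^k-1}$ (see \cite[Chapter II.5]{Te}). Keeping only the divisors that are one less than a prime leads to the function
$$
\om(n)=\#\{p\mbox{ prime}: p-1\mid n\}.
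$$
Prachar \cite{Pr} showed that its mean value up to $x$ is $\log\log x+O(1)$. The higher moments are much larger. Murty and Murty \cite{MM} proved that $\sum_{n\leq x}\om(n)^2\ll x\log x$ and conjectured an asymptotic formula; for the matching lower bound see Ding \cite{Di} and \cite{FP}. Fan and Pomerance \cite{FP} found the order of the third moment and conjectured that, for each integer $k\geq2$, there is $C_k>0$ such that
\begin{equation}\label{1.1}
\sum_{n\leq x}\om(n)^k\sim C_kx(\log x)^{2^k-k-1}
\end{equation}
and
\begin{equation}\label{1.2}
P_k(x)\sim(2^k-k-1)C_kx(\log x)^{2^k-k-2},
\end{equation}
where $P_k(x)$ counts the $k$-tuples of primes with $\operatorname{lcm}(p_1-1,\ldots,p_k-1)\leq x$. Gabdullin \cite{Ga} proved both statements with $\asymp$ in place of $\sim$, and Gou \cite{Go} gave another proof of the lower bound for the moments. Very recently, Ding and Fan \cite{DF} deduced \eqref{1.1} and \eqref{1.2} from the Elliott--Halberstam conjecture, with an explicit $C_k$. Unconditionally, neither formula was known for any $k$.

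We prove both conjectures and extend the first to all real $k>1$. To define the constant, let $\beta_1,\beta_2,\ldots$ be independent random variables on $[0,1]$ with density $2^k(1-t)^{2^k-1}$. Put $V_i=\beta_i\prod_{j<i}(1-\beta_j)$; these are the Poisson--Dirichlet fragments with parameter $2^k$. Set
$$
Z=\int_0^\infty\prod_{i\geq1}\frac{1+e^{-tV_i}}2\,dt,\qquad
\mathfrak A_k=\prod_p\Big(1-\frac1p\Big)^{2^k-k}\sum_{\nu\geq0}\frac1{p^\nu}\Big(\nu+\frac{p-2}{p-1}\Big)^k.
$$

\begin{theorem}\label{th1}
For every fixed real $k>1$, the formula \eqref{1.1} holds with
$$
C_k=\frac{\mathfrak A_k\,\E Z^k}{\Gamma(2^k)}\in(0,\infty).
$$
\end{theorem}

\begin{theorem}\label{th2}
For every fixed integer $k\geq2$, the formula \eqref{1.2} holds with the same $C_k$.
\end{theorem}

For integer $k$ this is the constant of \cite{DF}. In particular,
$$
\sum_{n\leq x}\om(n)^2\sim\frac{\zeta(2)^2\zeta(3)}{\zeta(6)}\,x\log x.
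$$
The range $k>1$ cannot be enlarged. At $k=1$ we have Prachar's formula. For $0<k<1$ the mean of $\om(n)^k$ tends to a finite limit, because by \cite{FP} the level sets of $\om$ have densities and
$$
N(x,y):=\#\{n\leq x:\om(n)\geq y\}\ll x(\log y)/y .
$$
We are not aware of an earlier determination of even the order of magnitude for non-integral $k>1$. Our method gives no explicit error term.

The main tool is a bilinear estimate, Proposition \ref{prop3.1}. Its framework comes from Section 3 of the OpenAI preprint \cite{OA}: small prime factors of $p-1$ are singled out, Cauchy's inequality leads to a determinant equation, this equation is padded with many further small primes, and it is split into major and minor arcs. The estimate proved there concerns coefficients free of small prime factors and does not apply directly here, so we give a full proof and assume nothing from \cite{OA}. On the minor arcs, \cite{OA} uses a long trace expansion in the tradition of \cite{HeR,Pi}. We replace it with a short argument based on the matrix Chernoff inequality. On the major arcs we follow Matom\"aki and Radziwi\l\l\ \cite{MR}.

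In Section \ref{sec2} we describe the argument and collect the tools. Sections \ref{sec3} and \ref{sec4} prove the bilinear estimate, and Section \ref{sec5} applies it to primes. Section \ref{sec6} supplies sieve bounds, and Section \ref{sec7} proves the two theorems. In Section \ref{sec8} we use the real moments to find $N(x,(\log x)^\alpha)$ up to a factor $(\log x)^{o(1)}$ for every $\alpha>\log4-1$.

\section{Outline and notation}\label{sec2}

Throughout, $x$ is large, $L=\log x$, $\theta=2^k$, $e(t)=e^{2\pi it}$ and $[k]=\{1,\ldots,k\}$. The letters $p,q,r$ denote primes. In ranges of variables, $n\sim N$ means $N<n\leq2N$. Unless stated otherwise, implied constants may depend on all parameters declared fixed. We write $\|\cdot\|$ for the spectral norm of a matrix. By \emph{Schur's test}, its square is at most the largest absolute row sum times the largest absolute column sum.

Let $\Lambda^*(d)=\log d$ if $d+1$ is prime, and $\Lambda^*(d)=0$ otherwise. Its expected size, given the prime factors of $d$, is
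$$
\SG(d)=\prod_{p\mid d}\frac p{p-1}\prod_{p\nmid d}\Big(1-\frac1{(p-1)^2}\Big)\leq\frac d{\varphi(d)}.
$$
Put $E(d)=\Lambda^*(d)-\SG(d)$. We shall show that $\om(n)$ is close to $\sum_{d\mid n,\,d>1}\SG(d)/\log d$ for the integers $n$ that dominate the $k$-th moment. The moments of the latter sum are governed by the large prime factors of $n$ and can be computed.

The approximation comes from a weighted variance, that is, from a sum of $E(uh)E(u'h)$ with $u,u'$ coprime. When $h$ is much larger than $u$ and $u'$, this involves primes in progressions beyond the range of the Bombieri--Vinogradov theorem. However, a typical $u$ has a divisor $a=pr_1\cdots r_K$, where $\log p$ is a small power of $L$ and the $r_i$ are of size $L^{O(1)}$. We prove that $E(ah)$ cancels on average over such $a$ for most $h$, saving a power of $L$ that grows with $K$. The remaining $u$ are handled by an upper bound sieve. The prime $p$ provides the randomness needed for the Chernoff inequality, while the $r_i$ make the degree of the relevant graph large.

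We use two classical estimates freely. The first is the mean value theorem \cite[Theorem 9.1]{IK}: $\int_I|\sum_{n\leq N}a_nn^{it}|^2dt\ll(|I|+N)\sum|a_n|^2$ for any interval $I$. The second \cite[Theorem 01]{HT} is
\begin{equation}\label{2.1}
\sum_{n\leq x}g(n)\ll x\exp\Big(\sum_{p\leq x}\frac{g(p)-1}p\Big),
\end{equation}
for multiplicative $g\geq0$ with $g(p)\ll1$ and $\sum_p\sum_{\nu\geq2}g(p^\nu)p^{-\nu}\log p^\nu\ll1$.

We also need the factorization of the least common multiple used in \cite{Ga}; see \cite[Section 2]{DF} for the following form. Given positive integers $d_1,\ldots,d_j$ and a nonempty $S\subseteq[j]$, let the exponent of $p$ in $u_S$ be the number of $\nu\geq1$ with $\{i:p^\nu\mid d_i\}=S$. Then
\begin{equation}\label{2.2}
d_i=\prod_{S\ni i}u_S,\qquad\operatorname{lcm}(d_1,\ldots,d_j)=\prod_Su_S.
\end{equation}
This is a bijection onto the \emph{admissible} tuples, those in which $u_S$ and $u_T$ are coprime whenever neither of $S,T$ contains the other.

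\begin{lem}\label{lem2.1}
Let $\Gamma$ be a plane lattice of covolume $D$, let $\cB$ be a closed parallelogram centered at the origin, and let $\lambda_1\leq\lambda_2$ be the successive minima. Then $2D\leq\lambda_1\lambda_2\operatorname{area}(\cB)\leq4D$. Moreover, $\Gamma$ has a basis $e_i\in\lambda_i\cB$ with $\det(e_1,e_2)=D$, in which every point of $\Gamma\cap\cB$ has coordinates $|w_i|\leq2/\lambda_i$.
\end{lem}

\begin{proof}
The inequalities are Minkowski's second theorem, and in the plane the minima are attained by a basis. For $z=w_1e_1+w_2e_2\in\cB$ we have $D|w_1|=|\det(z,e_2)|\leq\lambda_2\operatorname{area}(\cB)/2\leq2D/\lambda_1$, and similarly for $w_2$.
\end{proof}

The next lemma is a block version of known bounds for random submatrices; compare \cite{RV} and \cite[Chapter 5]{Tr2}.

\begin{lem}\label{lem2.2}
Let $\bG$ be a real matrix with at most $d$ rows and at most $d$ columns. Partition the rows into groups, and likewise the columns. From each group choose a random subset, independently, so that each row and each column is chosen with probability at most $\delta$. Call the possible values of these subsets \emph{blocks}, and suppose that there are at most $d$ row blocks. Let $\sigma_1$ be the largest norm of a submatrix formed by one row block or by one column block. Let $\sigma_2$ be the largest norm of the intersection of a row block with a column block. Then, with probability at least $1-3d^2e^{-L}$, the chosen submatrix $\bG'$ satisfies
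$$
\|\bG'\|^2\ll\delta^2\|\bG\|^2+\delta L\sigma_1^2+L^2\sigma_2^2 .
$$
\end{lem}

\begin{proof}
Let $X_i$ be independent positive semidefinite matrices of order at most $d$ with $\|X_i\|\leq R$. The matrix Chernoff inequality \cite[Theorem 1.1]{Tr1} gives
$$
\Big\|\sum X_i\Big\|\leq e^2\Big\|\sum\E X_i\Big\|+RL
$$
outside an event of probability $de^{-L}$. Given a matrix $\mathbf M$, apply this with $X_i=\mathbf M_i\mathbf M_i^{\mathsf T}$, where $\mathbf M_i$ consists of the columns chosen from the $i$-th group. Here $\sum\E X_i\preceq\delta\mathbf M\mathbf M^{\mathsf T}$. Taking for $\mathbf M$ the matrix $\bG$ and each of its row blocks, we see that, after the columns are chosen, the whole matrix has squared norm $\ll\delta\|\bG\|^2+L\sigma_1^2$ and each row block has squared norm $\ll\delta\sigma_1^2+L\sigma_2^2$. Now fix the columns and apply the same argument to the rows. We have used the inequality at most $d+2$ times.
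\end{proof}

\section{The bilinear estimate}\label{sec3}

Fix an integer $K\geq1$ and real numbers $C_0\geq K$ and $\e>0$. Let
$$
R_1,\ldots,R_K\in[L^K,L^{C_0}],\qquad \exp(L^{1/10})\leq P\leq\exp(L^{1/5}),
$$
where the intervals $(R_i,2R_i]$ are disjoint. Let $\cU$ be the set of products $r_1\cdots r_K$ with $r_i\sim R_i$, and put $U=R_1\cdots R_K$ and $A=PU$. Given numbers $\gamma_p,\gamma_u\in[-1,1]$, define $\gamma(pu)=\gamma_p\gamma_u$ for $p\sim P$ and $u\in\cU$, and $\gamma(a)=0$ for all other $a$. Thus $\gamma$ is supported on $(A,2^{K+1}A]$.

\begin{prop}\label{prop3.1}
Let $x^\e\leq M,N\leq x$ and $X=MN$. Let $\alpha$ be the restriction of the M\"obius function to $(M,2M]$, let $\beta$ be supported on $(N,2N]$ with values in $[-1,1]$, and let $f=\alpha*\beta$. Then
$$
\sum_{h\geq1}\Big(\sum_a\gamma(a)f(ah+1)\Big)^2\ll AXL^{3-K/40}.
$$
\end{prop}

Expand the square as a sum over pairs $a,b$. There are $O(A^2L^{-K})$ pairs with a common factor. By Shiu's bound \cite{Sh}, $\sum_{h\leq4X/A}\tau(ah+1)^2\ll XL^3/A$, so these pairs contribute $O(AXL^{3-K})$. For coprime $a,b$, the equations $mn=ah+1$ and $m'n'=bh+1$ hold for some $h\geq1$ exactly when $b(mn-1)=a(m'n'-1)$.

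Split the primes of $(P,2P]$ into sets $\cP_1,\cP_2$. For a function $g$ on $\Z$ put
$$
S(g)=\sum_{\substack{a=pu,\ b=qv\\ p\in\cP_1,\ q\in\cP_2\\ u,v\in\cU,\ (u,v)=1}}\gamma(a)\gamma(b)\sum_{m,n,m',n'}\alpha_m\beta_n\alpha_{m'}\beta_{n'}\,g\big(b(mn-1)-a(m'n'-1)\big).
$$
The contribution of the coprime pairs is four times the average of $S(\one_{\{0\}})$ over all splittings. So it suffices to bound $S(\one_{\{0\}})$ for each splitting.

Set
$$
J=\lfloor L^{1/20}\rfloor,\qquad Q=J^KU^2L=L^{O(1)},\qquad T=A/Q^2.
$$
Fix a smooth real function $\eta$ supported on $[-1,1]$ with $\int\eta=1$. Let $\mathcal F$ be the set of reduced fractions in $[0,1)$ with denominator at most $Q$. For $t\in\Z$ define
$$
\kappa(t)=\frac1T\,\eta\Big(\frac tT\Big)\sum_{\sigma\in\mathcal F}e(\sigma t),\qquad\psi=\one_{\{0\}}-\kappa.
$$
Then $\kappa$ is real and $|\kappa|\leq P^{-1+o(1)}$. By Poisson summation,
$$
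\widehat\psi(\xi):=\sum_t\psi(t)e(-\xi t)=1-\sum_{\sigma\in\mathcal F+\Z}\widehat\eta\big(T(\xi-\sigma)\big).
$$
The points $\sigma$ are $Q^{-2}$-separated, $\widehat\eta(y)=1+O(|y|)$ and $\widehat\eta(y)\ll y^{-2}$. Hence
\begin{equation}\label{3.1}
\widehat\psi(\xi)\ll1\ \mbox{ for all }\xi,\qquad\widehat\psi(\xi)\ll1/Q\ \mbox{ if }\operatorname{dist}(\xi,\mathcal F+\Z)\leq Q/A.
\end{equation}
Proposition \ref{prop3.1} follows from the two estimates
\begin{align}
S(\kappa)&\ll AXL^{-C}\quad\mbox{for every fixed }C,\label{3.2}\\
S(\psi)&\ll AXL^2J^{-K/2}.\label{3.3}
\end{align}
We prove the first here and the second in Section \ref{sec4}.

\begin{lem}\label{lem3.2}
Let $F_1(t)=\sum\alpha_mm^{it}$, where $m$ runs over a residue class to a modulus at most $Q$. Let $F_2(t)=\sum_{n\sim N}b_nn^{it}$ and $F_3(t)=\sum_{q\sim P}c_qq^{it}$, with $|b_n|,|c_q|\leq1$. Then, for every fixed $C>0$ and every interval $I\subset[-x^4,x^4]$ of length $X$,
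$$
\int_I|F_1F_2F_3|^2dt\ll X^2P^2L^{3-2C}.
$$
\end{lem}

\begin{proof}
Let $I'=\{t\in I:|F_3(t)|>PL^{-C}\}$. The mean value theorem gives $\int_I|F_1F_2|^2\ll X^2L^3$, which handles $I\setminus I'$. Applied to $F_3^j$ with $j=\lceil\log X/\log P\rceil\ll L^{9/10}$, it gives
$$
|I'|(PL^{-C})^{2j}\ll(2P)^jj!\,P^j,
$$
so that $|I'|\leq x^{o(1)}$. The standard bounds for zeta sums \cite[Chapter 8]{IK} give $\sum_{n\sim N}n^{it}\ll N/(1+|t|)+N^{1-\delta}$ for $|t|\leq x^2$, with $\delta=\delta(\e)>0$. By duality and Schur's test,
$$
\int_{I'}|F_2|^2dt\ll N\sup_{t\in I'}\int_{I'}\Big|\sum_{n\sim N}n^{i(t-t')}\Big|\,dt'\ll N^2L.
$$
Finally, $F_1(t)\ll ML^{-C}$ for $|t|\leq x^4$. This is the usual consequence of Perron's formula, Siegel's theorem and the Vinogradov--Korobov zero-free region for Dirichlet $L$-functions (see \cite[Chapter 9]{Mo}). With $|F_3|\leq P$, this handles $I'$.
\end{proof}

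\begin{proof}[Proof of \eqref{3.2}]
Fix $u,v$, a fraction $\sigma\in\mathcal F$, and the residues of $p,q,m,n,m',n'$ modulo the denominator of $\sigma$. There are $L^{O(1)}$ choices, and for each the factor $e(\sigma t)$ is constant, where $t=b(mn-1)-a(m'n'-1)$. To separate the variables in $\eta(t/T)$, put
$$
s_0=X\log\frac{bmn}{am'n'},\qquad s_1=\log\frac aA,\qquad s_2=\log\frac bA,\qquad s_3=\log\frac{m'n'}X.
$$
Then $t/T=Q^2\big(e^{s_1+s_3}X(e^{s_0/X}-1)+e^{s_1}-e^{s_2}\big)$, and $s_1,s_2,s_3$ are bounded. After inserting smooth cutoffs in these three variables, $\eta(t/T)$ becomes a smooth function of $\mathbf s$ with bounded support, whose derivatives of order at most $8$ are at most $L^{O(1)}$. It therefore equals $\int_{\mathbb R^4}\Phi(\mathbf y)e^{i\mathbf y\cdot\mathbf s}d\mathbf y$ with $\Phi(\mathbf y)\ll L^{O(1)}\prod_i(1+y_i^2)^{-1}$.

The sum now factors. Absorbing $y_2,y_3$ into the coefficients and estimating the sum over $p$ trivially, we bound it by the supremum of expressions
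$$
\frac{L^{O(1)}P}T\int_{\mathbb R}\big|(F_1F_2F_3F_4)(Xy_0)\big|\frac{dy_0}{1+y_0^2}.
$$
Here $F_1,F_2,F_3$ are as in Lemma \ref{lem3.2}, and $F_4$ is a Dirichlet polynomial of length $4X$ with coefficients bounded by $\tau$. On a unit interval of $y_0$, the integral of $|F_4|^2$ is $O(XL^3)$. That of $|F_1F_2F_3|^2$ is $O(XP^2L^{3-2C})$ when $|y_0|\leq x$, and $O(XP^2L^3)$ always. Cauchy's inequality gives $S(\kappa)\ll AXL^{O(1)-C}$, where the $O(1)$ does not depend on $C$.
\end{proof}

\section{The minor arcs}\label{sec4}

The proof of \eqref{3.3} uses only $|\alpha|,|\beta|\leq1$, so we may assume that $M\leq N$.

Let $\cN$ be the set of products of $J$ distinct primes from each interval $(R_i,2R_i]$. Its elements, and hence its cardinality, are at most $P^{o(1)}$. Let $n_i$ be the number of primes in $(R_i,2R_i]$; then $n_i\geq2J+2$. For coprime $u,v\in\cU$, there are exactly $\mathcal D=\prod_i\binom{n_i-2}{J-1}$ integers $D$ with $Du,Dv\in\cN$, and
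\begin{equation}\label{4.1}
\frac{|\cN|}{\mathcal D}=\prod_{i=1}^K\frac{n_i(n_i-1)}{J(n_i-J)}\ll\frac U{J^K}.
\end{equation}
We shall average over these $D$, which lie in $O(L)$ ranges $D\sim D_0$. Fix one such range and put $Y=2^{K+3}D_0A=P^{1+o(1)}$.

Call $\Pi,\Pi'\in\cN$ \emph{adjacent} if $D=(\Pi,\Pi')\sim D_0$ and $\Pi/D,\Pi'/D\in\cU$. Each $\Pi$ has $O(J^KU)$ neighbors, and we discard those with none. Then $\Pi q\asymp Y$ and $\Pi q\leq Y/2$ for $q\sim P$.

Define a matrix $\bH$ with rows $(z,\Pi,q)\in\Z^2\times\cN\times\cP_2$ and columns $(z',\Pi',p)\in\Z^2\times\cN\times\cP_1$. Its entry is
$$
\gamma_{\Pi/D}\gamma_{\Pi'/D}\,\psi\Big(\frac{\det(z,z')-\Pi q+\Pi'p}D\Big)
$$
if $\Pi,\Pi'$ are adjacent and $D\mid\det(z,z')$, and zero otherwise. Write $\bH=\bH_0-\bH_1$ according to $\psi=\one_{\{0\}}-\kappa$. These matrices are invariant under the action of $\mathrm{SL}_2(\Z)$ on $(z,z')$, and their entries vanish unless $|\det(z,z')|\leq Y$.

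By a \emph{box} we mean $\cW=[-W_1,W_1]\times[-W_2,W_2]$, where $W_1\geq W_2\geq1$ are powers of $2$ with $W_1W_2\leq256Y$. It is \emph{balanced} if $W_1\leq P^{3/4}$. For $\bc=(c_1,c_2)\in\Z^2$, let $\bH(\bc,\cW)$ be the submatrix of $\bH$ on the rows $(w,\Pi,q)$ with
$$
w\in\cW,\qquad w\not\equiv0\pmod q,\qquad\Pi q\mid\bc\cdot w,\qquad\gcd(c_1,c_2,\Pi q)=1,
$$
and on the columns satisfying the same conditions. Define $\bH_0(\bc,\cW)$ likewise.

\begin{lem}\label{lem4.1}
Let $M_1\geq x^\e$. For all but $O(M_1^2P^{-20})$ vectors $\bc\in[-M_1,M_1]^2$, we have $\|\bH(\bc,\cW)\|\ll LJ^{K/2}$ for every balanced box, and $\|\bH_0(\bc,\cW)\|\ll P^{1/10}$ for every box.
\end{lem}

\begin{proof}
Fix $\cW$. First let the residues of $\bc$ modulo the primes involved be independent and uniformly distributed, and condition on the residues modulo the primes $r\sim R_i$. Let $\bG=\bG_0-\bG_1$ be the submatrix of $\bH$ defined like $\bH(\bc,\cW)$, but with $\Pi$ in place of $\Pi q$ in the last two conditions. It has at most $P^{2+o(1)}$ rows and columns.

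Group the rows by $q$ and the columns by $p$. Since $\cP_1\cap\cP_2=\varnothing$, the matrix $\bH(\bc,\cW)$ arises from $\bG$ as in Lemma \ref{lem2.2}, with $\delta=1/P$ and $d=P^3$. A nonempty row block consists of the rows with a given $q$ for which $w$ lies on a given line through the origin modulo $q$. We need four estimates, all of which also hold with rows and columns interchanged.

\smallskip
(a) \emph{If $\cW$ is balanced, then $\|\bG\|\ll P$.} Consider the part of $\bG$ belonging to an adjacent pair $\Pi=Dv$, $\Pi'=Du$. Both $w$ and $w'$ lie in the lattice $\Gamma=\{w:D\mid\bc\cdot w\}$ of index $D$. Hence $t=\det(w,w')/D$ is an integer, and
$$
\psi(t-vq+up)=\int_0^1\widehat\psi(\xi)e(\xi t)e(-\xi vq)e(\xi up)\,d\xi.
$$
By Cauchy's inequality and Parseval's identity in $q$ and $p$, the norm of this part is at most $\sup_\xi|\widehat\psi(\xi)|\,\|\mathbf M_\xi\|$, where $\mathbf M_\xi=(e(\xi t))_{w,w'\in\Gamma\cap\cW}$.

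The first minimum of $\Gamma$ with respect to $\cW$ is at least $P^{-3/4}$. By Lemma \ref{lem2.1}, in a suitable basis the points of $\Gamma\cap\cW$ have coordinates $|x_i|\leq S_i$, where $1\leq S_i\leq2P^{3/4}$ and $S_1S_2\ll A$, and $t=x_1x_2'-x_2x_1'$. So $\mathbf M_\xi$ is a submatrix of the tensor product of $(e(\xi x_1x_2))_{|x_i|\leq S_i}$ with its adjoint. Choose a reduced fraction $b/s$ with $s\leq A/Q$ and $|\xi-b/s|\leq Q/(sA)$. The trivial bound and Vinogradov's bilinear estimate \cite[Chapter 13]{IK} give
$$
\|\mathbf M_\xi\|\ll\min\big\{A,\ (A/s+S_1+S_2+s)L\big\}.
$$
If $s>Q$ this is $O(AL/Q)$, and if $s\leq Q$ then $\widehat\psi(\xi)\ll1/Q$ by \eqref{3.1}. So each part has norm $O(AL/Q)$. Schur's test over the pairs $\Pi,\Pi'$ gives $\|\bG\|\ll J^KU\cdot AL/Q=P$.

\smallskip
(b) \emph{A row of $\bG_0$ has at most $P^{1+o(1)}$ nonzero entries, and $O(J^KP)$ if $\cW$ is balanced.} A nonzero entry requires
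\begin{equation}\label{4.2}
\det(w,w')=\Pi q-\Pi'p.
\end{equation}
Thus $w'$ and $\Pi'$ determine $p$, which gives the first claim. Now fix the row and $\Pi'=Du$. Modulo each prime $r\mid\Pi'$, the vector $w'$ lies on the line $\bc\cdot w'\equiv0$. If $r\mid u$, then also $\det(w,w')\equiv\Pi q\not\equiv0\pmod r$, and this holds for at most one point of the line. So $w'$ lies in at most $D$ classes modulo $\Pi'$. In a balanced box these contain at most
$$
D\Big(\frac{2W_1}{\Pi'}+1\Big)\Big(\frac{2W_2}{\Pi'}+1\Big)\ll\frac{DY}{\Pi'^2}+P^{3/4}\ll\frac PU
$$
points. Summing over the $O(J^KU)$ choices of $\Pi'$ gives the second claim.

\smallskip
(c) \emph{Within a row block, a column of $\bG_0$ has at most $P^{o(1)}$ nonzero entries, and at most one if $\cW$ is balanced.} By \eqref{4.2}, $\det(w,w')\equiv-\Pi'p\not\equiv0\pmod q$. Since $w$ lies on a given line, it is determined modulo $q$. This leaves at most $P^{o(1)}$ choices of $w$, and at most one in a balanced box. Then \eqref{4.2} determines $\Pi$.

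\smallskip
(d) \emph{If $\cW$ is balanced, each block has at most $P^{3/4+o(1)}$ rows.} Indeed, $2W_i<q$, so on a line modulo $q$ one coordinate of $w\in\cW$ determines the other.

\smallskip
Let $\cW$ be balanced. Apply Schur's test to $\bG_0$, using (b) and (c). Bound the blocks of $\bG_1$, whose entries are at most $P^{-1+o(1)}$, by their Hilbert--Schmidt norms, using (d). We obtain $\sigma_1^2\ll J^KP$ and $\sigma_2\ll1$. Together with (a), Lemma \ref{lem2.2} gives
$$
\|\bH(\bc,\cW)\|^2\ll1+LJ^K+L^2\ll L^2J^K
$$
outside an event of probability $3P^6e^{-L}$. For any box, (b) and (c) show that the matrix $\bG_0$ has $\|\bG_0\|,\sigma_1^2\leq P^{1+o(1)}$ and $\sigma_2\leq P^{o(1)}$. So $\|\bH_0(\bc,\cW)\|\leq P^{1/10}$ with the same probability.

It remains to pass to integer vectors $\bc$. Let $\mathbf M(\bc)$ be either of the two matrices, let $\Theta\geq1$ be the bound just obtained for its norm, and put $\ell=\lceil\log P\rceil$. The trace of $(\mathbf M\mathbf M^{\mathsf T})^\ell$ is a sum of at most $P^{6\ell}$ terms. Each is at most $4^\ell$ in size and is periodic in $\bc$ to a modulus at most $P^{4\ell}$. Therefore the mean of the trace over $\bc\in[-M_1,M_1]^2$ differs from its expectation in the random model by $O(P^{11\ell}/M_1)$. That expectation is at most $P^3\Theta^{2\ell}+3P^{7\ell+6}e^{-L}$. Since $\ell\log P\ll L^{2/5}$, the mean is $O(P^3\Theta^{2\ell})$. By Markov's inequality, $\|\mathbf M(\bc)\|>e^{15}\Theta$ for a proportion $O(P^{-27})$ of the $\bc$. There are $O(L^2)$ boxes, so the lemma follows.
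\end{proof}

\begin{proof}[Proof of \eqref{3.3}]
To a term of $S(\psi)$ and a choice of $D$ attach
$$
\Pi=Dv,\qquad z=(\Pi qm,n'),\qquad\Pi'=Du,\qquad z'=(\Pi'pm',n).
$$
Then $\det(z,z')-\Pi q+\Pi'p=D\big(b(mn-1)-a(m'n'-1)\big)$. Hence $\mathcal DS(\psi)$ is the sum over $D_0$ of the bilinear forms of $\bH$ at the vectors with entries $\gamma_q\alpha_m\beta_{n'}$ and $\gamma_p\alpha_{m'}\beta_n$. From now on we consider only rows and columns of this shape, with $m,m'\sim M$ and $n,n'\sim N$. There are $O(|\cN|PX)$ of them. By \eqref{4.1}, it suffices to show that each bilinear form is
\begin{equation}\label{4.3}
\ll LJ^{K/2}|\cN|PX.
\end{equation}

Put $\xi_j=jY/N^2$ for integers $j$. For $0\leq j\leq2X$, the $j$-th \emph{cell} consists of the rows with $z_1/z_2\in[\xi_j,\xi_{j+1})$ and the columns with $z_1'/z_2'\in[\xi_{j-1},\xi_{j+2})$. Every nonzero entry lies in exactly one cell, and each column belongs to at most three cells. The points $z,z'$ of the cell lie in
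$$
\cB_j=\{z:|z_2|\leq2N,\ |z_1-\xi_jz_2|\leq4Y/N\},
$$
which has area $32Y$. Apply Lemma \ref{lem2.1} to $\Z^2$ and $\cB_j$.

If $\lambda_2>1$, then $\det(z,z')=0$ throughout the cell, that is, $bmn=am'n'$. The argument of $\psi$ is then $a-b\neq0$, so the entries are at most $P^{-1+o(1)}$. For each $D$ there are at most $\sum_{y\ll AX}\tau_3(y)^2\ll AXL^8$ such terms in all. These cells therefore contribute at most $XP^{o(1)}$.

In the other cells, write $z=w_1e_1+w_2e_2$ and let $W_i$ be the least power of $2$ with $W_i\geq2/\lambda_i$. This defines a box $\cW$ containing all the $w$. Let $c_i$ be the first coordinate of $e_i$. Then $z_1=\bc\cdot w$, the vector $\bc$ is primitive, and $|c_i|\leq M_1:=6YM$. Apart from the rows and columns in which $w\equiv0$ modulo $q$ or $p$ respectively, the cell is thus a submatrix of $\bH(\bc,\cW)$. It has at most $P^{1+o(1)}$ rows and columns, since $q\mid z_1$ and $p\mid z_1'$. There are three cases.

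\smallskip
\emph{The vector $\bc$ is exceptional in Lemma \ref{lem4.1}.} If the cell has a row, then $\bc\cdot w=z_1\gg YM$ with $|w_i|\ll Y$, so $\max|c_i|\gg M$. The second coordinates of $e_1,e_2$ are at most $2N$ in size and $\det(e_1,e_2)=1$, so they can be chosen in $O(1+N/M)=O(N/M)$ ways. Each basis gives $O(Y^2)$ possible points $z$, and $z$ determines $j$. The number of these cells is therefore
$$
\ll M_1^2P^{-20}(N/M)Y^2\ll XP^{-15}.
$$
Each contributes at most $P^{2+o(1)}$, so their total is $O(X)$.

\smallskip
\emph{The vector $\bc$ is not exceptional and $\cW$ is not balanced.} Then $\lambda_1\leq\lambda:=4P^{-3/4}$. Hence there are integers $c,d$ with $1\leq d\leq2\lambda N$ and $|c-\xi_jd|\leq4\lambda Y/N$. For each $d$ there are $O(1+dYM/N)$ choices of $c$, and then $O(\lambda N/d)$ choices of $j$. So there are
$$
\ll\lambda NL+\lambda^2YX\leq XP^{-1/2+o(1)}
$$
such cells. In each, $\bH_1$ contributes at most $P^{1+o(1)}$ trivially. By \eqref{4.2}, the rows and columns set apart above vanish in $\bH_0$, so $\bH_0$ contributes at most $P^{11/10+o(1)}$ by Lemma \ref{lem4.1}. The total is at most $XP^{3/5+o(1)}$.

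\smallskip
\emph{The vector $\bc$ is not exceptional and $\cW$ is balanced.} Now $w\neq0$ and $|w_i|<P$, so no row or column was set apart. By Lemma \ref{lem4.1}, the cell contributes $O(LJ^{K/2})$ times the number of its rows and columns. Summing over $j$ gives \eqref{4.3}. This proves \eqref{3.3}, and with it Proposition \ref{prop3.1}.
\end{proof}

\section{The prime sums}\label{sec5}

\begin{prop}\label{prop5.1}
In the notation of Section \ref{sec3}, let $p\mapsto\gamma_p$ be the indicator of an interval $I\subset(P,2P]$, and let $x^\e\leq H\leq x/A$. Then
$$
\sum_{h\sim H}\Big|\sum_a\gamma(a)E(ah)\Big|\ll AHL^{5-K/80}.
$$
\end{prop}

\begin{proof}
Put $X=AH$ and $V=X^{1/5}$. We may replace $\Lambda^*(ah)$ by $\Lambda(ah+1)$ at a cost of $O(X^{2/3})$. For $n>V$, Vaughan's identity reads
$$
\Lambda(n)=\sum_{\substack{m\mid n\\m\leq V}}\mu(m)\log\frac nm-\sum_{\substack{ml\mid n\\m,l\leq V}}\mu(m)\Lambda(l)+\sum_{\substack{mm'=n\\m>V}}\mu(m)\sum_{\substack{l\mid m'\\l>V}}\Lambda(l).
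$$
The last sum splits into $O(L^2)$ convolutions, each equal to $O(L)$ times a function $f$ as in Proposition \ref{prop3.1}, with $M,N\geq V$ and $MN\ll X$. By Cauchy's inequality they contribute $O(XL^{9/2-K/80})$.

In the first two sums, take $n=ah+1$ and replace $\log n$ by $\log p+\log(uh)$, where $a=pu$; the error is negligible. The primes of $I$ satisfy the Siegel--Walfisz condition and $\log P\geq L^{1/10}$. So the Bombieri--Vinogradov theorem for convolutions \cite[Theorem 17.4]{IK} gives
$$
\sum_{m\leq V^2}\Big|\sum_{p\in I}\sum_{l\ll X/P}b_l\Big(\one_{m\mid pl+1}-\frac{\one_{(pl,m)=1}}{\varphi(m)}\Big)\Big|\ll XL^{-C}
$$
for every fixed $C$ and any $b_l\ll L\tau(l)$. We apply this with $l=uh$, absorbing into $b_l$ the signs that come from the absolute values, and we remove $\log p$ by partial summation. The first two sums may therefore be replaced, with $d=ah$, by
\begin{equation}\label{5.1}
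\sum_{\substack{m\leq V\\(m,d)=1}}\frac{\mu(m)}{\varphi(m)}\log\frac dm-\sum_{\substack{m,l\leq V\\(ml,d)=1}}\frac{\mu(m)\Lambda(l)}{\varphi(ml)}.
\end{equation}
By \cite[Lemma 2.1]{GY}, uniformly for $\log d\ll\log y$,
$$
\Sigma_d(y):=\sum_{\substack{m\leq y\\(m,d)=1}}\frac{\mu(m)}{\varphi(m)}\ll e^{-c\sqrt{\log y}},\qquad
\sum_{\substack{m\leq y\\(m,d)=1}}\frac{\mu(m)}{\varphi(m)}\log\frac ym=\SG(d)+O\big(e^{-c\sqrt{\log y}}\big).
$$
So the first sum in \eqref{5.1} is $\SG(d)+O(L^{-C})$. In the second, the terms with $l$ a given power of a prime $r\nmid d$ add up to
$$
\frac{\Lambda(l)}{\varphi(l)}\Big(\Sigma_{dr}(V)-\frac1r\Sigma_{dr}(V/r)\Big).
$$
Bounding $\Sigma_{dr}(V/r)$ trivially when $r>\sqrt V$, we see that the second sum is $O(L^{-C})$. The proposition follows.
\end{proof}

For fixed $B>K$, let $\cQ_0$ be the set of primes in $(\exp L^{1/10},\exp L^{1/5}]$, and for $1\leq i\leq K$ let $\cQ_i$ be the set of primes in $(L^{B^{2i-1}},L^{B^{2i}}]$. By Mertens' theorem,
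\begin{equation}\label{5.2}
\sum_{p\in\cQ_i}\frac1p\geq\log B+o(1)\qquad(0\leq i\leq K).
\end{equation}
Call an integer \emph{marked} if it has a prime factor in each of $\cQ_0,\ldots,\cQ_K$.

\begin{cor}\label{cor5.2}
Fix $C,y,\e>0$, an integer $K$ that is large in terms of $C$, and $B>K$. Suppose that $c(u,h,l)\ll(L\tau(uhl))^C$, and that $c(pu,h,l)=y\,c(u,h,l)$ whenever $p\nmid uhl$. Suppose that $\phi(u,h)$ vanishes for $uh\leq x^\e$, and that its supremum and its total variation in $u$ are $O(1)$. Then
$$
\sum_{\substack{uhl\leq x\\u\ \mathrm{marked}}}c(u,h,l)\phi(u,h)E(uh)\ll\frac xL.
$$
\end{cor}

\begin{proof}
Below, $C_1$ denotes constants depending only on $C$. Let $\cA$ be the set of products of one prime from each $\cQ_i$, and let $\omega_i(v)$ count the primes of $\cQ_i$ dividing $v$. If $n=uhl$ is not divisible by the square of a prime exceeding $L^K$, we have the Ramar\'e-type identity
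$$
\one_{u\ \mathrm{marked}}\,c(u,h,l)=y^{K+1}\sum_{\substack{av=u\\a\in\cA}}\frac{c(v,h,l)}{\prod_i(1+\omega_i(v))}.
$$
There are $O(xL^{-K})$ other $n$, and for them both sides are $\ll(L\tau(n))^{C_1}$. By Cauchy's inequality, using the identity for all $n$ costs $O(xL^{C_1-K/2})$.

Split each $\cQ_i$ dyadically. This divides $\cA$ into $O(L)$ sets of the kind considered in Section \ref{sec3}. Fix one of them, $\cA'$, with parameters $P,U,A$, and put
$$
E^*(h)=\max_t\Big|\sum_{a\in\cA',\,a\leq t}E(ah)\Big|\ll AL.
$$
Sum by parts in $a$, sum over $l$, and rename $vh$ as $h$. The contribution of $\cA'$ is then
\begin{equation}\label{5.3}
\ll xL^{C_1}\sum_{x^{\e/2}<h\leq x/A}\frac{\tau(h)^{C_1}E^*(h)}{Ah}.
\end{equation}
Write $a=pu'$ with $p\sim P$, and cut the ranges of $p$ and $u'$ into $O(L^{C_2})$ intervals each, with endpoints in ratio at most $1+L^{-C_2}$. The set $\{a\leq t\}$ is a union of products of such intervals, together with $O(AL^{-C_2})$ further integers. So Proposition \ref{prop5.1} gives
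$$
\sum_{h\sim H}E^*(h)\ll AH\big(L^{2C_2+5-K/80}+L^{1-C_2}\big)
$$
for $x^{\e/2}\leq H\leq x/A$. Take $C_2$ large in terms of $C$, and then $K$ large. By Cauchy's inequality, \eqref{5.3} is $O(xL^{-2})$.
\end{proof}

\section{The upper bound}\label{sec6}

Fix distinct nonempty sets $B_1,\ldots,B_j\subseteq[s]$, where $j\geq0$. For positive integers $u_1,\ldots,u_s$ put $d_i=\prod_{t\in B_i}u_t$. A star on a sum means that $d_1+1,\ldots,d_j+1$ are distinct primes. A function $g$ is \emph{strongly multiplicative} if $g(u)=\prod_{p\mid u}g(p)$. The separate treatment of very small primes in the next lemma is modeled on \cite{FP} and \cite[Lemma 4.1]{Ga}.

\begin{lem}\label{lem6.1}
Let $z$ be large, and let $U_1,\ldots,U_s\geq1$, with $U_t\leq z$ for $t\in\bigcup B_i$. Let $g_1,\ldots,g_s$ be strongly multiplicative with values in $[0,1]$. Then
$$
\sideset{}{^*}\sum_{U_t\leq u_t<2U_t}\prod_tg_t(u_t)\ll\mathcal E^j\prod_{t=1}^sU_t\exp\Big(-\sum_{p\leq U_t}\frac{1-g_t(p)}p\Big)\prod_{i=1}^j\frac1{\log(2\max_{t\in B_i}U_t)}.
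$$
Here $\mathcal E=1$ in the \emph{regular} case, when all $U_t\geq\exp\sqrt{\log z}$, and $\mathcal E=\log\log z$ otherwise.
\end{lem}

\begin{proof}
Suppose that each $G_p:\Z/p\Z\to[0,1]$ equals $1$ outside $j+1$ classes. Then, for any interval $I$ of length at least $1$,
\begin{equation}\label{6.1}
\sum_{n\in I}\prod_{p\leq|I|}G_p(n)\ll|I|\prod_{p\leq|I|}\Big(\frac1p\sum_{b\bmod p}G_p(b)\Big).
\end{equation}
For $\{0,1\}$-valued $G_p$ this is Brun's sieve \cite[Theorem 2.2]{HR}. In general, delete each class $b\bmod p$ independently with probability $1-G_p(b)$ and take expectations.

Let $w=(\log z)^{1/3}$ in the regular case and $w=3/2$ otherwise. Put $W=\prod_{p\leq w}p$, so that $W\leq\sqrt{U_t}$ for all $t$. Fix all the $u_t$ modulo $W$, and sum over them one at a time, in decreasing order of $U_t$, using only primes $p>w$. When summing over $u_t$ we use, and then discard, the primality of those $j_t$ numbers $d_i+1$ that involve $u_t$ and no earlier variable. They have the form $c_iu_t+1$ with distinct $c_i\leq z^{O(1)}$, and they have no prime factor up to $U_t$. So they exclude $j_t$ nonzero classes modulo each $p\leq U_t$ not dividing $\Delta=\prod c_i\prod_{i<i'}(c_i-c_{i'})$. Also
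$$
\sum_{p\mid\Delta,\ p>w}\frac1p\leq\sum_{w<p\leq\log z}\frac1p+O(1)\leq\log\mathcal E+O(1).
$$
By \eqref{6.1}, uniformly in the later variables, the sum over $u_t$ is
$$
\ll\mathcal E^{j_t}\frac{U_t}W\exp\Big(-\sum_{w<p\leq U_t}\frac{j_t+1-g_t(p)}p\Big).
$$

It remains to sum over the residues modulo $W$, with the weights and conditions at primes $p\leq w$. For random residues modulo $p$, each of the events $u_t\equiv0$ and $d_i\equiv-1$ has probability $1/p+O(p^{-2})$. Any two of them occur together with probability $O(p^{-2})$, since the $B_i$ are distinct. The mean weight at $p$ is therefore $1-\big(j+\sum_t(1-g_t(p))\big)/p+O(p^{-2})$. Multiplying the estimates proves the lemma.
\end{proof}

\begin{cor}\label{cor6.2}
Fix $y,C,\e>0$, and let $3\leq z\leq x$. Let $g$ be strongly multiplicative, with $0\leq g(p)\leq y+C/p$ for $p\leq z$ and $g(p)=1$ for $p>z$. Suppose either that $z=x$, or that $g\leq1$ and $\bigcup B_i$ omits at most one index. Then
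$$
\sideset{}{^*}\sum_{\substack{u_1\cdots u_s\leq x\\z^\e<d_i\leq z}}\prod_tg(u_t)\ll x(\log z)^{sy-1-j}.
$$
If $z=x$ and $u_1$ is restricted to unmarked integers, the right side may be multiplied by $KB^{-c}+o(1)$. Here $c>0$ and the implied constant are independent of $K$ and $B$.
\end{cor}

\begin{proof}
If $z=x$, let $m=\lceil y+C\rceil$. On $[1,x]$, the function $g$ is at most the $m$-fold Dirichlet convolution of the strongly multiplicative function with values $g(p)/m$. Replacing $(s,y)$ by $(ms,y/m)$, we may assume that $g\leq1$ in both cases. We may also assume that $z$ is large, since otherwise the sum is trivially $O(x)$, and that $u_1\cdots u_s>\sqrt x$.

Apply Lemma \ref{lem6.1} with $U_t=2^{\nu_t}$. The largest of these numbers, $U_{t_0}$, is $\gg x^{1/(2s)}$, and the others are at most $z$. The bound of the lemma is thus
$$
\ll\mathcal E^j(\log z)^{y-1-j}\,U_1\cdots U_s\prod_{t\neq t_0}(1+\nu_t)^{y-1}.
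$$
Summation over $\nu_{t_0}$ replaces $U_1\cdots U_s$ by $O(x)$, and each other $\nu_t$ then gives a factor $O((\log z)^y)$. In the irregular case some $\nu_t\ll\sqrt{\log z}$. This saves $(\log z)^{y/2}$, which outweighs $\mathcal E^j$.

An unmarked $u_1$ has no prime factor in some $\cQ_i$, so we may put $g_1(p)=0$ on $\cQ_i$. In the regular case this gains a factor $\exp(-y\sum_{p\in\cQ_i}1/p)$. Now use \eqref{5.2} and sum over $i$.
\end{proof}

Fix a real $k>1$. Let $\om(n;z_1,z_2)$ count the divisors $d\in(z_1,z_2]$ of $n$ with $d+1$ prime. Let $\rho_z$ be the completely multiplicative function with $\rho_z(p)=2$ for $2^{k+1}<p\leq z$ and $\rho_z(p)=1$ otherwise. By \eqref{2.1},
\begin{equation}\label{6.2}
\sum_{n\leq x}\rho_z(n)^k\ll x(\log z)^{\theta-1}\qquad(3\leq z\leq x).
\end{equation}

\begin{prop}\label{prop6.3}
Let $j=\lfloor k\rfloor+1$ and fix $\e>0$. Uniformly for $3\leq z\leq x$,
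\begin{align}
\sum_{n\leq x}\rho_z(n)^{k-j}\om(n;z^\e,z)^j&\ll x(\log z)^{\theta-j-1},\label{6.3}\\
\sum_{n\leq x}\om(n;0,z)^k&\ll_k x(\log z)^{\theta-k-1}.\label{6.4}
\end{align}
\end{prop}

\begin{proof}
Expand the $j$-th power in \eqref{6.3}, and consider the terms with exactly $i$ distinct divisors $d_1,\ldots,d_i$. By \eqref{2.2}, write $n=\prod_{S\subseteq[i]}u_S$, where $u_\varnothing=n/\operatorname{lcm}(d_1,\ldots,d_i)$. Corollary \ref{cor6.2}, with $g(p)=\rho_z(p)^{k-j}$ and $y=2^{k-j}$, bounds these terms by $O(x(\log z)^{2^iy-1-i})$. Since $y\geq1/2$, the exponent is nondecreasing in $i\geq1$. This proves \eqref{6.3}.

By H\"older's inequality, \eqref{6.2} and \eqref{6.3},
$$
\sum_{n\leq x}\om(n;\sqrt z,z)^k\ll x(\log z)^{(\theta-j-1)k/j+(\theta-1)(1-k/j)}=x(\log z)^{\theta-k-1}.
$$
Apply this with $z,z^{1/2},z^{1/4},\ldots$ and use Minkowski's inequality. Since $\theta-k-1>0$, we obtain \eqref{6.4}.
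\end{proof}

\section{The asymptotic formulae}\label{sec7}

Fix $k>1$ and $0<\e<1/2$. Let $\chi$ equal $0$ on $[0,\e]$, equal $1$ on $[2\e,\infty)$, and be linear in between. Put $\phi(t)=\chi(t)/t$, with $\phi(0)=0$, and define
$$
F(n)=\sum_{d\mid n}\Lambda^*(d)\phi\Big(\frac{\log d}L\Big),\qquad G(n)=\sum_{d\mid n}\SG(d)\phi\Big(\frac{\log d}L\Big).
$$
For $n\leq x$ we have
\begin{equation}\label{7.1}
0\leq\om(n)-F(n)/L\leq\om(n;0,x^{2\e}),\qquad F(n)\leq L\,\om(n;x^\e,x).
\end{equation}

\begin{lem}\label{lem7.1}
We have $\sum_{n\leq x}|F(n)-G(n)|^k=o(xL^{\theta-1})$.
\end{lem}

\begin{proof}
Let $y=2^{k-2}>1/2$, and let $g$ be multiplicative with $g(p^\nu)=\min\{y,y^\nu\}$. Then $g(mn)\leq g(m)g(n)$ and $g(n)\leq y^{\omega(n)}$. We first prove that
\begin{equation}\label{7.2}
\sum_{n\leq x}g(n)\big(F(n)-G(n)\big)^2=o(xL^{4y-1}).
\end{equation}
Expand the square as a sum over $d,d'\mid n$. For upper bounds we use
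$$
|E(d)|\leq L\one_{d+1\ \mathrm{prime}}+d/\varphi(d)
$$
and Corollary \ref{cor6.2} with $z=x$ and the weight $y^{\omega(u)}(u/\varphi(u))^2$. With $s=2$, it shows that the terms $d=d'$ contribute $O(xL^{2y})$. This is acceptable because $y>1/2$.

For $d\neq d'$, write $d=uh$, $d'=u'h$ and $n=uu'hv$, where $(u,u')=1$. By Corollary \ref{cor6.2} with $s=4$, the terms with $u$ unmarked contribute $\ll(KB^{-c}+o(1))xL^{4y-1}$. To the terms with $u$ marked, for which $d\neq d'$ is automatic, apply Corollary \ref{cor5.2} with the cutoff $\phi(\log(uh)/L)$ and
$$
c(u,h,l)=g(uhl)\sum_{\substack{u'\mid l\\(u,u')=1}}E(u'h)\phi\Big(\frac{\log(u'h)}L\Big).
$$
For $K$ large in terms of $k$, they contribute $O(x/L)$. Letting $x\to\infty$ and then $B\to\infty$ proves \eqref{7.2}.

Write $\rho=\rho_x$, fix $\delta>0$, and let $\Omega=\{n\leq x:|F(n)-G(n)|>\delta\rho(n)\}$. If the squarefull part of $n$ is at most a fixed number $R$, then $\rho(n)^{k-2}\ll_Rg(n)$. By \eqref{7.2}, such $n$ contribute $o(xL^{\theta-1})$ to $\sum_{n\in\Omega}\rho(n)^k$. By \eqref{6.2}, the other $n$ contribute $\ll xL^{\theta-1}\sum\rho(m)^k/m$, summed over squarefull $m>R$. This is the tail of a series that converges uniformly in $x$. Hence
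$$
\sum_{n\in\Omega}\rho(n)^k=o(xL^{\theta-1}).
$$
With $j=\lfloor k\rfloor+1$, we also have $\sum_{n\leq x}\rho^{k-j}(F^j+G^j)\ll xL^{\theta-1}$. For $F$ this follows from \eqref{7.1} and \eqref{6.3}, and for $G$ from $G(n)\ll\tau(n)n/\varphi(n)$ and \eqref{2.1}. H\"older's inequality now gives $\sum_{n\in\Omega}|F-G|^k=o(xL^{\theta-1})$. The $n\notin\Omega$ contribute $O(\delta^kxL^{\theta-1})$, and $\delta$ is arbitrary.
\end{proof}

Let $\epsilon_1,\epsilon_2,\ldots$ be independent and uniform on $\{0,1\}$, and independent of the $V_i$. Let $Z_\e$ be the conditional expectation of $\phi(\sum\epsilon_iV_i)$ given the $V_i$. As $\e\downarrow0$, it increases to the conditional expectation of $1/\sum\epsilon_iV_i$. This equals $Z$, because $1/v=\int_0^\infty e^{-tv}dt$. In particular, $Z\geq1$.

\begin{lem}\label{lem7.2}
We have $\sum_{n\leq x}G(n)^k\sim\mathfrak A_k\,\Gamma(\theta)^{-1}\,\E Z_\e^k\cdot xL^{\theta-1}$.
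\end{lem}

\begin{proof}
If $\nu_p$ is the exponent of $p$ in $n$, then
$$
s(n):=\sum_{d\mid n}\SG(d)=\prod_p\frac p{p-1}\Big(\nu_p+\frac{p-2}{p-1}\Big).
$$
Thus $s(2^\nu m)=\nu s(2)s_0(m)$ for odd $m$, where $s_0$ is multiplicative, $s_0(p)=2+O(1/p)$ and $s_0(p^\nu)\leq1+2\nu$. The Selberg--Delange method \cite[Chapter II.5]{Te}, followed by summation over $\nu$, gives
\begin{equation}\label{7.3}
\sum_{n\leq x}s(n)^k\sim\frac{\mathfrak A_k}{\Gamma(\theta)}\,xL^{\theta-1}.
\end{equation}
Choose $n\leq x$ with probability proportional to $s(n)^k$. We must show that the mean of $(G(n)/s(n))^k$ tends to $\E Z_\e^k$.

We use size-biased sampling, as in \cite{DG}; for general weighted results of this kind see \cite{EG}. Draw the prime factors $p_1,p_2,\ldots$ of $n$, counted with multiplicity, without replacement and with probabilities proportional to their logarithms. Put $t_i=\log p_i/L$. With probability $1-o(1)$, we have $n>x/L$ and no square of a prime $p>L$ divides $n$. If $p_1,\ldots,p_j>L$ are distinct and do not divide $m$, then $s(p_1\cdots p_jm)^k=(\theta^j+o(1))s(m)^k$. Fix $j$ and a closed box $\mathcal K$ in the simplex $\{t_i>0,\ \sum t_i<1\}$. Summing over $m$ by \eqref{7.3} and over the $p_i$ by Mertens' theorem, we find that the probability of $(t_1,\ldots,t_j)\in\mathcal K$ tends to
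$$
\int_{\mathcal K}\theta^j(1-t_1-\cdots-t_j)^{\theta-1}\prod_{i=1}^j\frac{dt_i}{1-t_1-\cdots-t_{i-1}}.
$$
The integrand is the density of $(V_1,\ldots,V_j)$. So $(t_1,\ldots,t_j)$ converges in distribution to this vector.

Given $n$, choose $d\mid n$ with probability $\SG(d)/s(n)$. Then $G(n)/s(n)$ is the mean of $\phi(\log d/L)$. The odd primes $p$ dividing $n$ exactly once divide $d$ independently, with probability $1/2+O(1/p)$. Moreover,
$$
\frac{\log d}L=\sum_{i\leq j}t_i\one_{p_i\mid d}+O(1-t_1-\cdots-t_j),\qquad\E(1-V_1-\cdots-V_j)=\Big(\frac\theta{\theta+1}\Big)^j.
$$
Since $\phi$ is bounded and Lipschitz, the claim follows on letting $x\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Combine \eqref{7.1}, \eqref{6.4} and Lemmas \ref{lem7.1} and \ref{lem7.2}, using Minkowski's inequality. This gives
$$
\Big(\frac1{xL^{\theta-k-1}}\sum_{n\leq x}\om(n)^k\Big)^{1/k}=\Big(\frac{\mathfrak A_k\,\E Z_\e^k}{\Gamma(\theta)}\Big)^{1/k}+O_k\big(\e^{(\theta-k-1)/k}\big)+o(1).
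$$
The left side is bounded by \eqref{6.4}. Let $x\to\infty$ and then $\e\downarrow0$. By monotone convergence, $\E Z^k$ is finite and the left side tends to $C_k^{1/k}$.
\end{proof}

For integer $k$, expand $Z^k$ using $k$ independent copies of $(\epsilon_i)$. This sorts the $V_i$ at random into $2^k$ classes, and the class sums are uniformly distributed on the simplex (see \cite[Chapter 9]{Ki}). Hence
$$
C_k=\mathfrak A_k\int_{t_S\geq0,\ \sum t_S\leq1}\ \prod_{i=1}^k\Big(\sum_{S\ni i}t_S\Big)^{-1}\prod_Sdt_S,
$$
where $S$ runs over the nonempty subsets of $[k]$. This is the constant of \cite{DF}.

\begin{proof}[Proof of Theorem \ref{th2}]
We follow the plan of \cite{DF}, with Corollary \ref{cor5.2} in place of the Elliott--Halberstam conjecture. Put $\mathcal M=xL^{\theta-k-2}$. By \eqref{2.2}, $P_k(x)$ counts the admissible tuples $(u_S)$ with $\prod u_S\leq x$ and all $d_i+1$ prime. Those with a repeated prime contribute $O(P_{k-1}(x))$. This is $o(\mathcal M)$ by \cite[(2.1)]{Ga}, or by Chebyshev's bound when $k=2$.

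Fix a small $\e>0$. We first discard the tuples with some $u_S\leq x^\e$ (compare \cite[Lemma 3]{DF}). Apply Lemma \ref{lem6.1} with $z=x$, $g_S=1$ and $U_S=2^{\nu_S}$. Since
$$
\log\big(2\max_{S\ni i}U_S\big)\gg(1+\nu_{\{i\}})^{k/(k+1)}(1+\nu_{[k]})^{1/(k+1)},
$$
its bound is $\ll\mathcal E^k\prod_SU_S(1+\nu_S)^{-a_S}$, where $0\leq a_S\leq k/(k+1)$ and $\sum a_S=k$. Summing as in Corollary \ref{cor6.2}, we see that the discarded tuples number $\ll_k(\e^{1/(k+1)}+o(1))\mathcal M$.

In the remaining tuples the $d_i$ are distinct, and the count is the sum of $\prod_i\Lambda^*(d_i)/\log d_i$. Replace $\Lambda^*(d_i)$ by $\SG(d_i)$, one $i$ at a time. At the $i$-th step put $u=u_{\{i\}}$ and $h=d_i/u$, and let $l$ be the product of the $u_S$ with $i\notin S$. For $u$ marked, apply Corollary \ref{cor5.2} with $y=1$ and the cutoff $\one_{u>x^\e}/\log(uh)$. The other factors and conditions, summed over the factorizations of $h$ and $l$, form $c(u,h,l)$; it depends on $u$ only through coprimality conditions. For $u$ unmarked, apply Corollary \ref{cor6.2} with $g(u)=(u/\varphi(u))^k$. On letting $x\to\infty$ and then $B\to\infty$, we see that each replacement costs $o(\mathcal M)$.

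We are left with $\sum w(\mathbf u)\Psi(\mathbf u)$. Here $w$ is $\prod_i\SG(d_i)$ times the indicator of admissibility, and $\Psi$ is $\prod_i(\log d_i)^{-1}$ times the indicator of $\prod u_S\leq x$, $\min u_S>x^\e$. The function $w$ is a product of local factors, each depending only on which $u_S$ are divisible by $p$. The factor is $1+O(p^{-2})$ if none is, $1+O(1/p)$ if exactly one is, and $O(1)$ otherwise. By M\"obius inversion,
$$
w(\mathbf u)=\sum_{m_S\mid u_S}w_0(\mathbf m),\qquad\sum_{\mathbf m}\frac{|w_0(\mathbf m)|}{\prod m_S}<\infty.
$$
The sum of $\Psi(\mathbf u)$ over the $\mathbf u$ with all $m_S\mid u_S$ is $\ll_\e\mathcal M/\prod m_S$. For fixed $\mathbf m$, comparison with an integral shows that it is $(I_\e+o(1))\mathcal M/\prod m_S$, where $I_\e$ is the integral of $\prod_i(\sum_{S\ni i}t_S)^{-1}$ over $t_S\geq\e$, $\sum t_S=1$. By dominated convergence, $\mathcal M^{-1}\sum w\Psi$ tends to a limit.

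Since $\e$ is arbitrary, $P_k(x)/\mathcal M$ tends to a finite limit. Theorem \ref{th1} and the relation
$$
\sum_{n\leq x}\om(n)^k=x\int_1^x\frac{P_k(t)}{t^2}\,dt+O(P_k(x))
$$
show that this limit is $(\theta-k-1)C_k$.
\end{proof}

\section{The distribution of $\om$}\label{sec8}

In \cite[Section 5]{Ga}, the integer moments give upper bounds for $N(x,y)$, which are shown to be nearly sharp for certain unspecified $y$. The real moments determine the exponent throughout a range.

\begin{prop}\label{prop8.1}
Fix $\alpha>\log4-1$ and put $\lambda=(1+\alpha)/\log2$. Then
$$
N\big(x,(\log x)^\alpha\big)=x(\log x)^{-(\lambda\log\lambda-\lambda+1)+o(1)}.
$$
\end{prop}

\begin{proof}
Let $f(k)=2^k-k-1$, and define $k>1$ by $2^k=\lambda$. Then $f'(k)=\alpha$ and $k\alpha-f(k)=\lambda\log\lambda-\lambda+1$. The upper bound follows from Theorem \ref{th1} and Markov's inequality.

For the lower bound, take $k_1>k$, and write $f'(k_1)=\alpha+\delta$ with $\delta>0$. For small fixed $t>0$, the $n$ with $\om(n)\notin[L^\alpha,L^{\alpha+2\delta}]$ contribute to $\sum_{n\leq x}\om(n)^{k_1}$ at most
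$$
L^{t\alpha}\sum_{n\leq x}\om(n)^{k_1-t}+L^{-t(\alpha+2\delta)}\sum_{n\leq x}\om(n)^{k_1+t}\ll xL^{f(k_1)-t\delta+O(t^2)}=o\big(xL^{f(k_1)}\big).
$$
By Theorem \ref{th1}, $N(x,L^\alpha)\gg xL^{f(k_1)-k_1(\alpha+2\delta)}$. Letting $k_1\downarrow k$ completes the proof.
\end{proof}

\end{document}
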